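\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cohproj}{cohproj}

\title{\bf Compact NC Calabi-Yau Manifolds\\ with Irrational NC Torus Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from a Calabi-Yau (CY) $d$-fold $X$ with a flat genus one fibration, for instance an elliptic hypersurface in a toric variety, we construct non commutative (NC) projective schemes whose general fiber is an irrational NC torus $T_\theta$. They are smooth and compact, and they satisfy CY Serre duality in dimension $d$. Every irrational $\theta$ occurs when $d\le 3$, and for Weierstrass models of any dimension. A continuum of values occurs for every $X$. For suitable quadratic $\theta$ we obtain a finitely presented graded coordinate ring, and in a basic case we derive it from the single constraint $Z(x)^2=0$. We also show that every brane on a fiber splits into compact fractional branes of arbitrarily small charge.

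\medskip
\noindent{\bf Key words}: Elliptic Calabi-Yau hypersurfaces, irrational NC torus, NC projective geometry, real multiplication, fractional branes.
\end{abstract}

\section{Introduction}

NC tori entered string compactification through the work of Connes, Douglas and Schwarz \cite{CDS}, and NC versions of CY manifolds soon followed. Berenstein and Leigh \cite{BL} obtained them from orbifolds with discrete torsion; their spaces may be pictured as fibrations of rational NC tori. Bennai and Saidi \cite{BS} carried the method over to CY hypersurfaces in toric varieties and took the NC torus irrational. They found infinitely many fractional branes. However their NC manifolds and their branes are non compact, and Serre duality is not established for them. Smooth and compact NC CY schemes in the sense of Artin and Zhang \cite{AZ} were later built by Kanazawa \cite{Ka} and Mizuno \cite{Mi}. These come from skew polynomial rings at roots of unity, so they belong to the rational case.

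Irrationality and compactness are known to be compatible in complex dimension one. Holomorphic bundles on the NC torus $T_\theta$ form a tilt of the category of sheaves on an elliptic curve \cite{PS,P1}, and Polishchuk showed that this category is a NC projective scheme with a coherent coordinate algebra \cite{P2,P3}; see also \cite{CN}. He asked in \cite{P2} for autoequivalences of higher dimensional varieties to which this theory could be extended. Recently he constructed $t$-structures with irrational parameters on abelian surfaces \cite{P4}. We know of no earlier NC projective K3 surface or CY threefold of holonomy $SU(3)$ with irrational NC torus fibers.

In this paper we construct NC CY manifolds of every dimension $d\ge2$ which are at once irrational, smooth and compact. We take a CY manifold $X$ with a flat genus one fibration and replace its own fibers by $T_\theta$. No section is needed, and the singular fibers may be reducible or non reduced. The main result, Theorem \ref{main}, is that the outcome is a NC projective scheme satisfying CY duality. By Proposition \ref{adm} this holds for all irrational $\theta$ when $d\le3$, when the fibers are integral, or when they have degree at most four. It holds for a continuum of $\theta$ in all cases.

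The definition of the space is a routine tilt, and fiberwise torsion pairs of this kind appear in \cite{Lo}. The work lies in proving projectivity across the singular fibers and over the whole base. The use of bundles with slopes decreasing to $\theta$, of twist functors and of Koszul duality follows Polishchuk's treatment of a single smooth curve \cite{P2}. We also rely on the relative Fourier-Mukai transforms of \cite{BM,HLS}.

Section 2 reviews genus one fibrations and their dualities. In section 3 we explain why monomial commutation relations force rationality on compact hypersurfaces, and then state and solve the constraints for the irrational case. Section 4 gives explicit generators and relations. Section 5 treats fractional branes, and section 6 concludes.

\section{Genus One Fibered CY Manifolds in Toric Varieties}

We work over $\mathbb C$, and functors between derived categories are derived. Throughout, $X$ is a smooth connected projective variety of dimension $d\ge2$ with $\omega_X\cong\cO_X$. The map $\pi:X\to B$ is flat with connected fibers, and $B$ is smooth and projective of dimension $d-1$. We fix a $\pi$-ample line bundle $H$, of degree $N$ on the fibers, and a very ample line bundle $L$ on $B$. We write $K(j)=K\otimes\pi^*L^j$.

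Toric geometry supplies many such $X$. {\it (1)} If $B$ is a smooth toric Fano variety, a general Weierstrass equation $y^2z=x^3+fxz^2+gz^3$ defines an anticanonical hypersurface in a toric $\mathbb P^2$ bundle over $B$. The zero section gives $N=1$. For $B=\mathbb P^2$ this is the resolved hypersurface of degree $18$ in $\mathbb P(1,1,1,6,9)$. {\it (2)} A general bicubic in $\mathbb P^2\times\mathbb P^2$ is flat over the second factor, with $N=3$. {\it (3)} The product of any CY manifold $B$ with an elliptic curve has $N=1$. This last case leads to a NC torus fibration over a CY base, which is the picture proposed in \cite{BS}.

Let $i_b:C\to X$ be the fiber over a closed point $b$. It is a Gorenstein curve with $\omega_C\cong\cO_C$. Koll\'ar's isomorphism $R^1\pi_*\omega_X\cong\omega_B$ \cite[Prop.~7.6]{Ko} gives $h^1(\cO_C)=1$, and hence $h^0(\cO_C)=1$. The {\it charge} $v(F)=(\chi,r)$ of $F\in D^b(C)$ is defined by
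\begin{equation}
\chi(F\otimes H^m)=\chi+mNr,\qquad \chi\in\mathbb Z,\quad r\in\tfrac1N\mathbb Z .
\end{equation}
The slope of a sheaf is $\chi/r$. On a smooth fiber, $\chi$ and $r$ are the degree and the rank.

Slope stability is a stability condition on $D^b(C)$ with central charge $-\chi+ir$ \cite{Br}. We write $\cP_b(I)$ for the objects whose Harder-Narasimhan (HN) phases lie in an interval $I$. Thus $\cP_b((0,1])$ is the category of coherent sheaves, and slope $s\in\mathbb R$ corresponds to the phase $\phi_s\in(0,1)$ with $s=-\cot\pi\phi_s$. If $E$ is a semistable vector bundle of slope $s$ on $C$, Serre duality gives
\begin{equation}\label{van}
\Hom(E,F[p])=\Hom(F,E[1-p])^*=0\quad\text{for } p\ge1,\ F\in\cP_b(>\phi_s).
\end{equation}
The sheaf $\cO_C$ is stable, of phase $\frac12$. Indeed a proper non zero quotient $\cO_Z$ has $H^1(\cO_Z)^*=\Hom(\cO_Z,\cO_C)=0$, because $h^0(\cO_C)=1$. So $\chi(\cO_Z)>0$.

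The fiberwise dualities are generated by $\otimes H$, the shift $[1]$, and the twist $T$ defined by the triangle
\begin{equation}\label{twist}
\pi^*\pi_*K\longrightarrow K\longrightarrow TK .
\end{equation}
The functor $T$ is an autoequivalence of $D^b(X)$ \cite{HLS}. It restricts on each fiber to the twist along $\cO_C$, which is also an autoequivalence \cite{ST}. By a {\it word} we mean a product $g$ of these three functors and their inverses. Words commute with $i_b^*$ and with tensoring by pullbacks from $B$. On charges,
\begin{equation}
\otimes H:(\chi,r)\mapsto(\chi+Nr,r),\qquad T:(\chi,r)\mapsto(\chi,r-\chi),
\end{equation}
and $[1]$ acts by $-1$. We write $\gamma_g$ for the matrix of $g$, and $\Gamma_N\subset SL_2(\mathbb Z)$ for the group of these matrices. The next lemma is essentially in \cite{BK,HLST}; we include a short proof.

\begin{lem}\label{cov}
A word $g$ maps $\cP_b(\psi)$ onto $\cP_b(g\psi)$, where $\psi\mapsto g\psi$ is an increasing lift to $\mathbb R$ of the action of $\gamma_g$ on rays. The lift does not depend on $b$. For $g=T$ it fixes $\frac12$.
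\end{lem}

\begin{proof}
Only $T$ needs an argument. Let $F$ be a sheaf on $C$ whose HN slopes are all positive. Then $H^1(F)=0$, so $TF=[H^0(F)\otimes\cO_C\to F]$. The kernel has slopes $\le0$ and the cokernel has slopes $>0$. Now let all slopes of $F$ be $\le0$. Since $\cO_C$ is stable, $H^0(F)\otimes\cO_C\to F$ is injective, and its cokernel has slopes $\le0$. Then $TF$ is an extension of $H^1(F)\otimes\cO_C$ by this cokernel, so it is a sheaf with slopes $\le 0$.

Hence $T$ maps the heart $\cP_b((\frac12,\frac32])$ into itself, and so onto itself, since nested hearts of bounded $t$-structures are equal. A stability condition is determined by its heart and central charge \cite[Prop.~5.3]{Br}. As $T$ changes the central charge by the shear $\gamma_T$, the lemma follows.
\end{proof}

All the restrictions $i_b^*g(\cO_X)$ are therefore semistable of one phase. If this phase lies in $(0,1)$, they are perfect complexes and pure one dimensional sheaves. By the Auslander-Buchsbaum formula they are locally free, so $g(\cO_X)$ is a vector bundle. We call it a {\it basic bundle}. Every vector with $r>0$ in the orbit $\Gamma_N\cdot(0,1)$ is the charge of a basic bundle.

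\section{NC CY Geometry vs NC Torus Fibers}

\subsection{Rational fibers}

In \cite{BL,BS} the toric coordinates become operators with $Z_iZ_j=q_{ij}Z_jZ_i$, and the monomials $Z^{n_\alpha}$ of the CY equation are required to be central. Put $q(m,m')=\prod q_{ij}^{m_im'_j}$, and let $M$ be the lattice of exponents of gauge invariant Laurent monomials. Centrality says that $q(m,n_\alpha)=1$. For the compact hypersurfaces of \cite{Ba} the Newton polytope has full dimension, so the differences $n_\alpha-n_\beta$ span a sublattice of finite index $e$ in $M$. Then
\begin{equation}
q(m,m')^e=q(m,em')=1\qquad(m,m'\in M).
\end{equation}
The gauge invariant monomials thus generate a rational torus. This elementary remark shows that the compact irrational case needs a different construction.

\subsection{Irrational fibers}

From now on $\theta$ is irrational and $\phi=\phi_\theta$. As in \cite{AZ,Ka}, a NC space is given by its abelian category of coherent sheaves.

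\begin{itemize}\item {\sl The NC space}\end{itemize}

On each fiber put
\begin{equation}
\cC_b=\cP_b((\phi,\phi+1]),\qquad \rho(F)=\chi-\theta r=\det\big(v(F),(\theta,1)\big).
\end{equation}
No object has phase in $\phi+\mathbb Z$. So $\cC_b$ is an abelian category on whose non zero objects $\rho$ is positive. If $C=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ is smooth, then $\cC_b$ is equivalent to the category of holomorphic bundles on the NC torus $T_\theta$, given by $UV=e^{2\pi i\theta}VU$, with complex structure $\tau$ \cite{PS,P1}.

For $s\in\mathbb R$ let
\begin{equation}
\cD_s=\{K\in D^b(X):\ i_b^*K\in\cP_b(>\phi_s)\text{ for all }b\}.
\end{equation}
Equivalently, $K$ has no cohomology in positive degrees, and all fiber restrictions of the sheaf $H^0(K)$ have HN slopes $>s$. Sheaves with this property are closed under quotients and extensions, so they form a torsion class in the noetherian category ${\rm Coh}\,X$. By \cite{HRS}, $\cD_s$ is the non positive part of a bounded $t$-structure. {\it Our NC space is the heart $\cA_\theta$ of $\cD_\theta$.}

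It is preserved by the twists $K\mapsto K(j)$, and by every word that fixes $\phi$. Also $K\otimes\pi^*M\in\cD_\theta$ whenever $K\in\cD_\theta$ and $M$ is a sheaf on $B$. For $K\in\cA_\theta$, let $K_b\in\cC_b$ be the part of the HN filtration of $i_b^*K$ with phases $\le\phi+1$.

\begin{lem}\label{heart}
{\rm(a)} Each $K\in\cA_\theta$ lies in $\cD_s$ for some $s>\theta$. If $K\in\cD_s$, so is every quotient of $K$ in $\cA_\theta$.

{\rm(b)} The functor $i_{b*}:\cC_b\to\cA_\theta$ is exact and fully faithful, with left adjoint $K\mapsto K_b$. Its image consists of the objects annihilated by the ideal $\mathfrak m_b$ of $b$.

{\rm(c)} The map $K\to i_{b*}K_b$ is onto, and $K=0$ if all $K_b$ vanish.
\end{lem}

\begin{proof}
(a) The sheaf $H^0(K)$ is a quotient of a vector bundle, of rank $R$ say. Quotients of its fiber restrictions have $r\le R$, so their slopes have bounded denominators. These slopes exceed $\theta$, hence they exceed some $s>\theta$. If $K\to Q$ is onto with kernel $J$, then $Q$ is an extension of $J[1]\in\cD_s$ by $K$.

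(b), (c) The functor $i_b^*$ maps $\cD_\theta$ to $\cP_b(>\phi)$, and $i_{b*}$ maps $\cP_b(>\phi)$ to $\cD_\theta$. Exactness and the adjunction follow. In the triangle
\[
K\otimes\pi^*\mathfrak m_b\longrightarrow K\longrightarrow i_{b*}i_b^*K
\]
the first term lies in $\cD_\theta$. So $K\to i_{b*}K_b$ is onto. It is an isomorphism exactly when the first arrow vanishes, which is what we mean by annihilation. By the projection formula this holds for $K=i_{b*}F$. As $i_{b*}$ is exact and kills no non zero object, $(i_{b*}F)_b\cong F$, which is full faithfulness. Finally, if all $K_b$ vanish then $K\in\cD_\theta[1]$, so $K=0$.
\end{proof}

Thus $\cA_\theta$ is fibered over $B$, with fibers $\cC_b$.

\begin{itemize}\item {\sl Probe bundles}\end{itemize}

A vector bundle $E$ on $X$ is a {\it probe of slope $s$} if, on every fiber $C$,
\begin{enumerate}
\item[(i)] $E|_C$ is semistable of slope $s$;
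\item[(ii)] $\Hom(E|_C,F)\neq0$ for every non zero $F\in\cP_b((\phi_s,\phi_s+1))$.
\end{enumerate}
For such $F$, the groups $\Hom(E|_C,F[p])$ with $p\ne0$ vanish by (i) and (\ref{van}). It follows that an iterated extension of probes of slope $s$ is a probe. It also follows that $\cO_X$ is a probe, since $\chi(F)>0$ in that case. By Lemma \ref{cov}, every basic bundle is a probe.

We call $\theta$ {\it admissible} if for each $\epsilon>0$ there is a probe, of slope $s$ say, whose fiber restrictions are iterated extensions of semistable sheaves $S$ of slope $s$ with $0<\rho(S)<\epsilon$. This implies $\theta<s<\theta+N\epsilon$.

We call $\theta$ {\it periodic} if it is fixed by a hyperbolic element of $\Gamma_N$ and is a limit from above of slopes of basic bundles. This is the case of real multiplication. After inverting and shifting a word if necessary, we then have a word $g$ with
\begin{equation}\label{rm}
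g\phi=\phi,\qquad \gamma_g(\theta,1)=\lambda\,(\theta,1),\qquad\lambda>1 .
\end{equation}
The slope $\theta$ is attracting for $\gamma_g$. So if $E$ is basic with slope slightly above $\theta$, the $g^nE$ are basic, their slopes decrease to $\theta$, and $\rho(g^nE)=\lambda^{-n}\rho(E)$. In particular periodic numbers are admissible.

\begin{prop}\label{adm}
{\rm(a)} Every irrational $\theta$ is admissible if $d\le3$, if all fibers are integral, or if $N\le4$.

{\rm(b)} If $N\le4$, every real quadratic irrational is periodic.

{\rm(c)} For every $X$ and $H$, a continuum of $\theta$ are admissible and infinitely many are periodic.
\end{prop}

\begin{proof}
{\it Small charges.} Every primitive class modulo $N$ contains a primitive vector $(a,c)$ with $c>0$ and $0<a-\theta c<\epsilon$. To see this, let $p_k/q_k>\theta$ be a late convergent of $\theta$. Put $u=(p_k,q_k)$ and $u'=u-(p_{k-1},q_{k-1})$. They form a basis of $\mathbb Z^2$, their second entries are positive, and $\rho$ is positive and arbitrarily small on both. The given class contains $xu+yu'$ for some coprime positive $x,y$ bounded in terms of $N$ only.

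{\it The case $N\le4$.} Let $(Nk,r)$ be primitive with $r\equiv1 \bmod N$. The generators of $\Gamma_N$ replace $k$ by $k\pm r$, or $r$ by $r\pm Nk$. If $kr\ne0$, one of these moves lowers $|k|+|r|$, unless $2|k|\le|r|$ and $2|r|\le N|k|$. That would force $N=4$ and $r$ even, which is impossible. So we reach $\pm(0,1)$, or $\pm(1,0)$ when $N=1$, and the vector lies in $\Gamma_N\cdot(0,1)$. Basic bundles of small charge now prove (a) in this case.

The stabilizer of $(0,1)$ in $SL_2(\mathbb Z)$ is generated by $\gamma_T$. Hence $\Gamma_N$ contains the principal congruence subgroup of level $N$. A real quadratic irrational is fixed by a hyperbolic element of $SL_2(\mathbb Z)$, and a power of this element lies in $\Gamma_N$. This proves (b).

{\it The case $d\le3$, or integral fibers.} Choose a small charge $(a,c)\equiv(1,0)\bmod N$, so that $\gcd(a,cN)=1$. Consider the relative moduli space of stable sheaves of charge $(a,c)$ on the fibers. Let $Y$ be the component containing the stable bundles on smooth fibers. It is projective and fine, has dimension $d$, and surjects onto $B$.

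We use \cite[Thm.~1.2]{BM}: if $Y\to B$ is equidimensional, then $Y$ is smooth and the universal sheaf $\{S_y\}_{y\in Y}$ gives an equivalence $\Phi:D^b(Y)\to D^b(X)$. It is also proved in \cite{BM} that equidimensionality is automatic for $d\le3$. For integral fibers it holds because the moduli space of each fiber is a curve \cite[Ch.~6]{BBH}.

Take a general, sufficiently ample divisor $D\subset Y$. It contains no fiber component, since containing a given curve imposes more than $\dim B$ conditions. So $D$ is finite over $B$, and flat because it is Cohen-Macaulay. Then $E=\Phi(\cO_D)$ is a sheaf flat over $B$, whose fiber restrictions are iterated extensions of sheaves $S_y$. They are semistable of slope $s=a/c$, and $E$ is locally free by the argument after Lemma \ref{cov}.

It remains to check (ii). Suppose $F\in\cP_b((\phi_s,\phi_s+1))$ has $\Hom(E|_C,F)=0$. Then $\widehat F=\Phi^{-1}i_{b*}F$ satisfies $\Hom(\cO_D,\widehat F[p])=0$ for all $p$. It is supported on $Y_b$, which meets $D$ in a finite set, so its support misses $D$. Since $D$ is ample, the support is finite. Thus $i_{b*}F$ is an iterated extension of shifts of the $S_y$, and $v(F)$ is a multiple of $(a,c)$. But $\chi-sr>0$ on non zero objects of $\cP_b((\phi_s,\phi_s+1))$. So $F=0$, and (a) is proved.

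{\it The general case.} For $l=kN\ge5$ consider the word
\begin{equation}\label{Psi}
\Psi_k=T\circ(\otimes H^k)[-1],\qquad (\chi,r)\mapsto\big(-\chi-lr,\ \chi+(l-1)r\big).
\end{equation}
It acts on slopes by $h_l(s)=-1-1/(s+l-1)$. This map is an increasing contraction of $I=[-2,0]$ into its interior, and over $I$ the word multiplies $r$ by at least $2$. The intervals $h_l(I)$ and $h_{2l}(I)$ are disjoint.

Given a sequence $k_1,k_2,\dots$ in $\{k,2k\}$, let $\gamma_n$ be the matrix of $\Psi_{k_1}\cdots\Psi_{k_n}$. The nested intervals $\gamma_n(I)$ meet in one point $\theta$, and different sequences give different points. Write $\gamma_n(\theta_n,1)=R_n(\theta,1)$, where $\theta_n\in(-2,0)$ and $R_n\ge2^n$. Then $\rho(\gamma_n(0,1))=-\theta_n/R_n$ is positive and tends to $0$. So $\theta$ is irrational and admissible. It is periodic when the sequence is periodic.
\end{proof}

\begin{itemize}\item {\sl The constraints}\end{itemize}

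To make $\cA_\theta$ projective we need objects $P_n$ that play the role of $\cO(-n)$. We require that for each $K\in\cA_\theta$ and all $n\gg0$,
\begin{equation}\label{con}
\Hom(P_n,K[p])=0\ \ (p\ne0),\qquad \Hom(P_n,K)\otimes P_n\to K\ \text{ is onto}.
\end{equation}
Such a sequence is ample in the sense of \cite[Lemma 2.1]{P3}. Form the $\mathbb Z$-algebra $A$ with pieces $\Hom(P_n,P_m)$ for $n>m$, and $\mathbb C$ for $n=m$. By \cite[Prop.~2.3, Thm.~2.4]{P3}, $A$ is right coherent and
\[
\cA_\theta\simeq\cohproj A,
\]
the category of coherent graded modules modulo finite dimensional ones. If $P_n=\sigma^nP_0$ for an autoequivalence $\sigma$, one may use instead the graded algebra $\mathbb C\oplus\bigoplus_{n\ge1}\Hom(P_n,P_0)$.

\begin{thm}\label{main}
Let $\theta$ be admissible.

{\rm(a)} The constraints {\rm(\ref{con})} have a solution. Hence $\cA_\theta\simeq\cohproj A$ for a right coherent $\mathbb Z$-algebra $A$.

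{\rm(b)} If $\theta$ is periodic, $A$ can be taken to be a finitely presented connected graded algebra, of exponential growth.

{\rm(c)} $\cA_\theta$ is smooth, compact and CY of dimension $d$. That is, it has homological dimension $d$, its $\Ext$ groups are finite dimensional, and
\[
\Ext^p(K,K')\cong\Ext^{d-p}(K',K)^*
\]
functorially. Moreover $D^b(\cA_\theta)\simeq D^b(X)$.

{\rm(d)} Wherever $\pi$ has a smooth fiber, the fiber of $\cA_\theta$ is the category of holomorphic bundles on $T_\theta$.
\end{thm}

\begin{itemize}\item {\sl Solving the constraints}\end{itemize}

Let $\theta$ be admissible. A probe $E$ of slope $s>\theta$ lies in $\cA_\theta$. We say that $K\in\cA_\theta$ is {\it $E$-generated} if it is a quotient in $\cA_\theta$ of some $E(-j)^{\oplus m}$. Here $j$ can be increased at will, since $L$ is globally generated. Put $M_E(K)=\pi_*(E^\vee\otimes K)$.

\begin{lem}\label{filt}
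Let $E$ be a probe of slope $s>\theta$, and let $K\in\cA_\theta\cap\cD_s$.

{\rm(a)} $M_E(K)$ is a sheaf, and it is non zero if $K\ne0$.

{\rm(b)} $K$ has a finite filtration with $E$-generated factors.

{\rm(c)} $K$ is a quotient of an iterated extension of twists of $E$.
\end{lem}

\begin{proof}
(a) We have $\Hom(E(-j),K[p])=0$ for $p<0$ and all $j$, so $M_E(K)$ has no cohomology in negative degrees. Its derived fiber at $b$ is $R\Hom(E|_C,i_b^*K)$, which has none in positive degrees by (\ref{van}). So it is a sheaf. If $K\neq0$, choose $b$ with $K_b\ne0$. By (ii) there is a non zero map $E|_C\to K_b$. It lifts to $i_b^*K$ by (\ref{van}), since the other HN factors have phases $>\phi+1$.

(b) Put $K^0=K$. Given $K^i$, choose a surjection $(L^{-j})^{\oplus m}\to M_E(K^i)$. Let $I^i$ and $K^{i+1}$ be the image and the cokernel of the adjoint map $E(-j)^{\oplus m}\to K^i$. By Lemma \ref{heart}(a), every $K^i$ lies in $\cD_s$, and every $I^i$ lies in $\cD_{s'}$ for all $s'<s$.

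We must show that the process stops. Take a second probe $E'$, of slope $s'\in(\theta,s)$. By (a) we get exact sequences of coherent sheaves on $B$,
\[
0\to M_{E'}(I^i)\to M_{E'}(K^i)\to M_{E'}(K^{i+1})\to0 .
\]
Since $B$ is noetherian, $M_{E'}(I^i)=0$ for some $i$. By (a), $I^i=0$. The chosen surjection is then zero, so $M_E(K^i)=0$ and $K^i=0$. The subobjects $F_i=\ker(K\to K^i)$ form the filtration.

(c) Suppose that $G\to F_i$ is onto, with kernel $J$, where $G$ is an iterated extension of twists of $E$. Choose a surjection $Q=E(-j)^{\oplus m}\to F_{i+1}/F_i$. Pulling back $F_{i+1}$ gives a class in $\Hom(Q,F_i[1])$. The obstruction to lifting it to $\Hom(Q,G[1])$ lies in
\[
\Hom(Q,J[2])=H^2(B,M_E(J)\otimes L^j)^{\oplus m}.
\]
The fibers are curves, so $M_E(J)$ lies in degrees $\le1$. Hence this group vanishes for $j\gg0$. The lift is an extension of $Q$ by $G$ that maps onto $F_{i+1}$. We conclude by induction on $i$.
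\end{proof}

A {\it ladder} is a sequence of probes $E_0,E_1,\dots$, with slopes $s_n$ strictly decreasing to $\theta$, such that each $E_n$ is $E_{n+1}$-generated.

\begin{lem}\label{ladder}
{\rm(a)} Ladders exist.

{\rm(b)} Let $g$ satisfy {\rm(\ref{rm})}. Suppose the $E_n=g^nE_0$ are basic bundles with slopes decreasing to $\theta$, and that $\kappa=\det(v(E_0),v(E_1))>\lambda$. Then they form a ladder. If $\theta$ is periodic, such an $E_0$ exists.

{\rm(c)} Given a ladder, each $K\in\cA_\theta$ is $E_n$-generated for all $n\gg0$.
\end{lem}

\begin{proof}
(a) Given $E_n$, choose a probe $E$ whose slope lies between $\theta$ and $(\theta+s_n)/2$. Lemma \ref{filt}(c), applied to $K=E_n$, produces $E_{n+1}$.

(b) Write $E_1=w(\cO_X)$ for a word $w$, and put $T'=wTw^{-1}$. The fibers of $w^{-1}E_0$ are semistable, with phase in $(\frac12,\frac32)$ and $\chi=\kappa$. So $M=\pi_*(w^{-1}E_0)$ is a vector bundle of rank $\kappa$. Applying $w$ to (\ref{twist}) gives a triangle
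\[
\pi^*M\otimes E_1\longrightarrow E_0\longrightarrow T'E_0 .
\]
By Lemma \ref{cov}, the fibers of $T'E_0$ are semistable with phase in $(\phi_{s_1},\phi_{s_1}+1)$. They have $\rho=(1-\kappa/\lambda)\rho(E_0)<0$, so this phase exceeds $\phi+1$. Thus $T'E_0\in\cD_\theta[1]$, and the first arrow is onto in $\cA_\theta$. So $E_0$ is $E_1$-generated, and we apply $g^n$.

For existence, take a basic bundle $S$ with slope slightly above $\theta$. Apply high powers of the twist along $S$ to $v(gS)$. Up to sign, this gives charges of basic bundles $E_0$ whose ranks tend to infinity and whose slopes tend to that of $S$. Now $\kappa$ is $r(E_0)^2$ times a continuous function of the slope, which is positive at the slope of $S$. Hence $\kappa\to\infty$.

(c) For $n\gg0$ we have $K\in\cD_{s_{n-1}}$. Apply Lemma \ref{filt}(b) with $E=E_{n-1}$. The factors $F_{i+1}/F_i$ are $E_n$-generated, and each $F_i$ lies in $\cD_{s_n}$. By Lemma \ref{filt}(a) and Serre vanishing, $\Hom(E_n(-j),F_i[1])=0$ for $j\gg0$. So the surjections onto the factors lift to $K$, and together they are onto.
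\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a ladder, of the form $g^nE_0$ in the periodic case, and write $M_n=M_{E_n}$. We look for a solution $P_n=E_n(-j_n)$.

When $M_n(K)$ is a sheaf, let $\reg_n(K)$ be the least $j\ge0$ such that
\[
H^p(B,M_n(K)\otimes L^{j-p})=\Hom(E_n(p-j),K[p])=0\quad\text{for all }p>0 .
\]
By Mumford's regularity theorem, the same vanishing holds for every $j\ge\reg_n(K)$, and $M_n(K)\otimes L^j$ is then globally generated with no higher cohomology.

By Lemma \ref{ladder}(c), each $K$ has a partial resolution in $\cA_\theta$,
\[
0\to K'\to Q_{d-2}\to\dots\to Q_0\to K\to0,
\]
where $Q_i$ is a sum of copies of $E_{m_i}(-a_i)$ with $m_i\ge1$ and $a_i\ge0$. For $n\gg0$, all its terms and syzygies lie in $\cD_{s_n}$, so $M_n$ turns it into an exact sequence of sheaves. Since $\dim B=d-1$, the term $K'$ does not contribute to higher cohomology. Therefore
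\begin{equation}\label{reg}
\reg_n(K)\le\max_i\big(\reg_n(E_{m_i})+a_i\big)\qquad(n\gg0).
\end{equation}

In general we take $j_n=n+\max_{m<n}\reg_n(E_m)$. In the periodic case we can take $j_n$ linear, as follows. We have $\reg_n(E_m)=\reg_{n-m}(E_0)$. So (\ref{reg}) for $K=E_0$ gives by induction $\reg_n(E_0)\le cn+O(1)$, where $c$ is the largest $a_i$ in the resolution of $E_0$. Then (\ref{reg}) gives $\reg_n(K)\le cn+O(1)$ for every $K$, with the same $c$. We take $j_n=jn$ for any integer $j>c$.

In both cases $j_n\ge\reg_n(K)$ for $n\gg0$, which gives the first constraint. For the second, factor the evaluation map as
\[
\Hom(P_n,K)\otimes P_n\longrightarrow\pi^*M_n(K)\otimes E_n\longrightarrow K .
\]
By global generation, the cone of the first arrow is $\pi^*M'\otimes E_n[1]$ for a sheaf $M'$, so it lies in $\cD_\theta[1]$. The cone of the second arrow also lies in $\cD_\theta[1]$, because a surjection $E_n(-j')^{\oplus m}\to K$ factors through that arrow. So the composite is onto. This proves (a); the $P_n$ with $n<0$ may be chosen arbitrarily.

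(b) Here $P_n=\sigma^nP_0$ for the autoequivalence $\sigma K=(gK)(-j)$ of $\cA_\theta$. By coherence the trivial module has a resolution by finitely generated free modules, so $A$ is finitely presented. For large $n$, global generation gives
\[
\dim A_n\ge{\rm rk}\,M_n(E_0)=\det(v(E_0),v(E_n)),
\]
which grows like $\lambda^n$.

(c) By (\ref{con}), every class in $\Hom(K,K'[p])$ with $p>0$ is killed by a surjection onto $K$. By \cite[Prop.~3.1.16]{BBD} this makes the realization functor $D^b(\cA_\theta)\to D^b(X)$ an equivalence. Finiteness and duality now follow from those of $X$. Duality gives $\Ext^p=0$ for $p>d$, and $\Ext^d(K,K)\neq0$ for $K\ne0$.

(d) This is Lemma \ref{heart}(b) together with \cite{PS,P1}.
\end{proof}

\section{Representations of the NC Coordinates}

For one value of $\theta$ the algebra can be read off from the equation of $X$. Replacing $H$ by a power changes neither the slopes nor $\cA_\theta$, so assume $N\ge5$. Put
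\begin{equation}\label{theta}
\theta=\frac{-N+\sqrt{N^2-4N}}2,\qquad\lambda=\theta+N-1 .
\end{equation}
Let $x^1,\dots,x^N$ be a local basis of the bundle $V=\pi_*H$. For a toric hypersurface one can think of monomials in the fiber coordinates. Let $Z_1,\dots,Z_N$ be the dual basis. Define $\cR=\bigoplus\cR_n$ to be the sheaf of $\cO_B$-algebras generated by the $Z_i$ subject to
\begin{equation}\label{ZZ}
Z(x)^2=0\ \text{ on }X,\qquad Z(x)=\sum_iZ_i\,x^i .
\end{equation}
Precisely, $\cR$ is the tensor algebra of $V^\vee$ modulo the image of $(\pi_*H^2)^\vee\to V^\vee\otimes V^\vee$. On a smooth fiber this is the Koszul dual of the coordinate ring of the curve, as in \cite{P2}.

\begin{thm}\label{expl}
For $\theta$ as in {\rm(\ref{theta})} and $j\gg0$, the algebra
\[
A=\bigoplus_{n\ge0}H^0(B,\cR_n\otimes L^{jn})
\]
is right coherent, and $\cohproj A\simeq\cA_\theta$. The $\cR_n$ are vector bundles with
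\[
\sum_n{\rm rk}(\cR_n)\,t^n=\frac{(1+t)^2}{1-(N-2)t+t^2}.
\]
\end{thm}

\begin{proof}
Let $\Psi=\Psi_1$ be as in (\ref{Psi}). For $s\in[-2,0]$ we have $s+N>1$, so $T$ sends $\phi_{s+N}$ into $(1,\frac32)$. Hence $\Psi\phi_s=\phi_{h_N(s)}$. The fixed point of $h_N$ in $[-2,0]$ is $\theta$, so $\Psi$ satisfies (\ref{rm}). The $E_n=\Psi^n\cO_X$ are basic bundles with slopes decreasing to $\theta$. Since $\kappa=N>\lambda$, they form a ladder. By the proof of Theorem \ref{main}, it remains to identify $\bigoplus R^0\pi_*E_n^\vee$ with $\cR$.

Put $W_0=\cO_B$ and $W_{n+1}=\pi_*(E_n\otimes H)$. These are vector bundles by (\ref{van}). The triangle (\ref{twist}) becomes an exact sequence
\begin{equation}\label{syz}
0\to E_{n+1}\to\pi^*W_{n+1}\to E_n\otimes H\to0 .
\end{equation}
Tensor the sequence for $E_n$ with $H$, push it forward, and use $E_{n-1}\subset\pi^*W_{n-1}$. This gives $W_{n+1}=\ker(W_n\otimes V\to W_{n-1}\otimes\pi_*H^2)$. By induction, $W_n\subset V^{\otimes n}$ is the common kernel of the multiplications of adjacent factors. The same holds on each fiber, so dualizing gives $W_n^\vee=\cR_n$.

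For $n\ge1$, the inclusion $E_n\subset\pi^*W_n$ gives a map $W_n^\vee\to\pi_*E_n^\vee$. It is injective on each fiber, because $E_{n-1}\otimes H$ has positive slope and so has no map to $\cO_C$. Both bundles have rank $-\chi(E_n|_C)$, so it is an isomorphism.

Let $\alpha\in W_n^\vee$ and $\beta\in W_m^\vee$ be local sections, viewed as maps to $\cO_X$. By naturality of (\ref{syz}), the map $\Psi^m(\alpha):E_{n+m}\to E_m$ is induced by $\alpha\otimes1$ on $W_{n+m}\subset W_n\otimes W_m$. So $\beta\circ\Psi^m(\alpha)$ is the restriction of $\alpha\otimes\beta$. This is the product of $\cR$, up to reversing the order. The relations are symmetric tensors, so $\cR$ is isomorphic to its opposite.

Finally, the numbers $-\chi(E_n|_C)$ begin $0,N$ and satisfy $y_{n+1}=(N-2)y_n-y_{n-1}$, since $\gamma_\Psi$ has trace $N-2$. This gives the series.
\end{proof}

As an illustration, take a general bicubic threefold in $\mathbb P^2\times\mathbb P^2$,
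\[
f=\sum_{a+b+c=3}f_{abc}(y)\,x_0^ax_1^bx_2^c=0,
\]
fibered over the $y$ plane. With $H=\cO(2,0)$ we have $N=6$, $\theta=\sqrt3-3$ and $\lambda=2+\sqrt3$. There are six generators, with $Z(x)=\sum_{i\le k}Z_{ik}x_ix_k$. The constraint (\ref{ZZ}) reads
\begin{equation}
Z(x)^2=f(x,y)\,(\xi_0x_0+\xi_1x_1+\xi_2x_2),
\end{equation}
where the $\xi_i$ are auxiliary. For example, the coefficients of $x_0^4$ and $x_0^2x_1^2$ give
\[
Z_{00}^2=f_{300}\,\xi_0,\qquad Z_{01}^2+Z_{00}Z_{11}+Z_{11}Z_{00}=f_{120}\,\xi_0+f_{210}\,\xi_1 .
\]
Eliminating the $\xi_i$ from the fifteen equations leaves twelve quadratic relations, and the ranks of the $\cR_n$ are $1,6,24,90,336,\dots$. The result is a smooth compact NC CY threefold over $\mathbb P^2$ whose general fiber is the torus $UV=e^{2\pi i\sqrt3}\,VU$.

\section{Fractional Branes}

Let $\theta$ be admissible. By a brane we mean an object of $\cA_\theta$, and by a bound state an iterated extension. We make no claim about BPS stability.

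\begin{itemize}\item {\sl Branes on a fiber}\end{itemize}

\begin{thm}\label{frac}
Let $b\in B$, $F\in\cC_b$ and $\epsilon>0$. Then $F$ has a finite filtration whose factors satisfy $0<\rho<\epsilon$. Consequently $\cA_\theta$ has no simple objects.
\end{thm}

\begin{proof}
Take a probe $E$ as in the definition of admissibility. After decreasing $\epsilon$, its slope $s$ is so close to $\theta$ that $i_{b*}F\in\cD_s$. By Lemma \ref{filt}(c), an iterated extension $G$ of twists of $E$ maps onto $i_{b*}F$. By Lemma \ref{heart}(b), $G|_C$ maps onto $F$ in $\cC_b$. Now $G|_C$ has a filtration in $\cC_b$ whose factors have $\rho<\epsilon$. Its image, with repetitions removed, is the required filtration.

In particular no object of $\cC_b$ is simple. A simple object of $\cA_\theta$ would equal one of its quotients $i_{b*}K_b$, so there is none.
\end{proof}

\begin{itemize}\item {\sl Interpretation}\end{itemize}

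A $D0$ brane $\cO_x$ has $\rho=1$. It is therefore a bound state of arbitrarily many fractional branes. This happens at every point $x$ of $X$. Infinite fractionation was found in \cite{BS} at fixed points, and it was attributed there to non compact directions. Here all constituents are supported on one compact curve, and the spaces of open string states between them are finite dimensional.

A non zero noetherian object has a simple quotient, so $\cA_\theta$ contains no such object. Hence it is not the category of coherent sheaves on any variety or orbifold, with or without discrete torsion. For the same reason it differs from all the examples of \cite{Ka,Mi}.

The admissible $\theta$ give a continuum of inequivalent categories for each $X$. To see this, let $\Sigma_\theta$ be the set of classes of non zero objects of $\cA_\theta$ in the numerical Grothendieck group of $X$. It never contains both a class and its negative, because $\chi(P_n,K)>0$ for $K\ne0$ and $n\gg0$. If $\theta<\theta'$, take a stable bundle $F$ on a smooth fiber with slope between them. Then $[F]\in\Sigma_\theta$ and $-[F]\in\Sigma_{\theta'}$, so $\Sigma_\theta\ne\Sigma_{\theta'}$. By Theorem \ref{main}(c), an equivalence $\cA_\theta\simeq\cA_{\theta'}$ preserves the Euler form, so it induces a lattice automorphism taking $\Sigma_\theta$ to $\Sigma_{\theta'}$. There are only countably many such automorphisms, so each equivalence class contains only countably many $\theta$.

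\begin{itemize}\item {\sl Quivers}\end{itemize}

In the model of section 4, the branes $E_n|_C$ have charges $\rho=|\theta|\lambda^{-n}$. The maps between them form the fiber of $\cR$ at $b$. Their quiver is therefore an infinite chain, with $N$ arrows $Z_i$ from each vertex $n+1$ to the vertex $n$. On paths of length two it has the $N^2-N(N-2)=2N$ relations (\ref{ZZ}). These numbers are the same on smooth and singular fibers. The autoequivalence $\Psi$ moves the chain by one step and divides every charge $\rho$ by the quadratic unit $\lambda$.

\section{Conclusion}

Every CY manifold with a flat genus one fibration gives a continuum of smooth compact NC projective CY schemes with irrational NC torus fibers. For K3 surfaces, threefolds and Weierstrass models, all irrational parameters occur. This provides compact spaces with the two features sought in \cite{BS}, namely an irrational torus fibration and infinitely many fractional branes. It also extends the projectivity theorem of \cite{P2} from dimension one to all dimensions.

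As for a single NC torus, the coordinate algebras are coherent but not noetherian. The non commutativity is seen by the abelian category, while the derived category remains that of $X$. We have not treated non flat fibrations. We have also not decided whether every irrational $\theta$ is admissible when $d\ge4$, $N\ge5$ and some fiber is not integral. The proof of Proposition \ref{adm} shows that this holds whenever the dual fibrations of \cite{BM} are equidimensional.

\end{document}
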